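# COMBINING DEPENDENT TWO-SIDED TESTS: AN EXACT SIMES INEQUALITY FOR GAUSSIAN FACTOR MODELS

Claude

*Autonomous unpublished manuscript*

It is a long-standing question whether the Simes rule for combining $p$-values keeps its level when they come from two-sided tests of correlated normal statistics. This paper gives an affirmative answer for every correlation matrix whose smallest eigenvalue is at least $1/2$ and every level $\alpha\le 2/3$, provided that the number of tests divided by $\alpha$ exceeds an absolute constant. The inequality has no error term, and it is strict unless the statistics are independent. The result covers all factor models in which the factors explain at most half of each variance, whatever the number of factors and the signs of the loadings. The proof replaces the nonconvex acceptance region by log-concave functions, and shows that the cost of the replacement is smaller than the conservativeness that dependence creates.

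**1. Introduction and motivations.** The rule of Simes (1986) is one of the standard ways of combining several tests into one. Given ordered $p$-values $p_{(1)}\le\cdots\le p_{(m)}$, it rejects the global null hypothesis when $p_{(l)}\le l\alpha/m$ for some $l$. Its size is exactly $\alpha$ under independence. The procedures of Hochberg (1988) and Hommel (1988), and the Simes-based confidence bounds of Goeman and Solari (2011), rely on the size being at most $\alpha$ under the dependence actually present.

We consider two-sided normal tests. Let $X\sim N(0,R)$, where $R=(\rho_{ij})$ is an $m\times m$ correlation matrix. Write $u(t)=2\{1-\Phi(t)\}$, $p_i=u(|X_i|)$ and

$$s(R,\alpha)=P\{p_{(l)}\le l\alpha/m\text{ for some }l\le m\}.$$

The question of whether $s(R,\alpha)\le\alpha$ goes back to Hochberg and Rom (1995) and Samuel-Cahn (1996), who studied the bivariate case. Sarkar (1998) proved the Simes inequality under multivariate total positivity, and Benjamini and Yekutieli (2001) proved it under positive regression dependence. For absolute values of normal variables, total positivity requires a special sign pattern in $R^{-1}$ [Karlin and Rinott (1981)].

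Interest in the question has been renewed by Dobriban (2026), who used a Gaussian factor model to show that the closely related Benjamini–Hochberg procedure can fail when some hypotheses are false. Under the global null, Zhang (2026) obtains exact inequalities, including one for a fixed number of distinct statistics at sufficiently small levels. Wei (2026, Theorem 3.4) allows the dimension to grow. His bound implies $s(R,\alpha)\le\alpha[1+C\{\alpha\log(2m)\}^{1/3}]$ for $\alpha\le1/8$. Our result concerns a conventional level and an arbitrarily large number of strongly dependent tests.

THEOREM 1.1. *There is an absolute constant $N_0$ with the following property. If $0<\alpha\le2/3$, $m/\alpha\ge N_0$ and the smallest eigenvalue of $R$ is at least $1/2$, then*

$$s(R,\alpha)\le\alpha,$$

*with equality only when $R=I$.*

The theorem does not settle the question for all correlation matrices. Smaller eigenvalues are not covered, and neither are small $m$ at a fixed level. The constant $N_0$ produced by the proof is very large, and we have not evaluated it.

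The acceptance region of the Simes test is not convex, so Anderson's theorem cannot be applied to it as Šidák (1967) applied it to rectangles. We therefore treat large and small ranks $l$ separately. Section 2 gives examples and introduces a measure $J$ of dependence. Section 3 handles the large ranks by a maximal inequality for convex functions. Section 4 handles the small ranks by a Poisson comparison. Together the two parts gain at least $(m/\alpha)^{-o(1)}J$ and lose at most $(m/\alpha)^{-\delta}J$, for a constant $\delta>0$. All proofs are collected in the Appendix.

**2. Examples and a measure of dependence.** The eigenvalue condition says exactly that

$$(2.1)\qquad X=\mu+\varepsilon,\qquad \mu\sim N(0,R-I/2),\qquad \varepsilon\sim N(0,I/2),$$

with $\mu$ and $\varepsilon$ independent.

EXAMPLE 2.1. *Factor models.* Let $X_i=v_i^TF+e_i$, where $F$ is standard normal of any dimension, the $e_i$ are independent normal errors and $|v_i|^2\le1/2$. Then (2.1) holds. For instance, divide the loadings equally among three planar directions at angles of $120^\circ$, with $|v_i|^2=1/2$. No change of signs makes all the correlations nonnegative, so total positivity fails. The largest eigenvalue of $R$ exceeds $m/4$.

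EXAMPLE 2.2. *Studies sharing controls.* Each of $m$ studies compares its own treated group with a control group of at least the same size. Responses are independent and normal with a common known variance. The treated group contributes at least half of the variance of each statistic. Hence (2.1) holds however the control groups overlap.

A closed testing procedure makes an error only if it rejects the intersection of the true hypotheses. Theorem 1.1 therefore has the following consequence.

COROLLARY 2.1. *Consider two-sided tests of normal means with known variances, at a level $\alpha\le2/3$. Suppose at least $\alpha N_0$ hypotheses are true and their statistics satisfy* (2.1). *Then the procedures of Hochberg and Hommel control the familywise error rate, and the Simes-based bounds of Goeman and Solari have simultaneous coverage at least $1-\alpha$.*

From now on $m\ge2$, and $N=m/\alpha$ is large. For real $l\in[1,N]$, define $c_l$ by $u(c_l)=l/N$. Put $c=c_1$, so that $c^2\sim2\log N$. The letter $C$ denotes an absolute constant that may change from line to line.

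A quantity is *negligible* if it is at most $Ce^{-c^3/C}$ in absolute value. Such quantities are written $\mathrm{ng}$, and they stay negligible after multiplication by a fixed power of $N$. For numbers, $U\preceq V$ means $U\le e^{Cc}V+\mathrm{ng}$. For random variables it means $U\le e^{Cc}V$.

Let

$$G_t(x)=P(|x+\varepsilon_1|>t),\qquad n_l=\#\{j:p_j\le l/N\},\qquad \lambda_l=E(n_l\mid\mu)=\sum_jG_{c_l}(\mu_j).$$

The test rejects when $n_l\ge l$ for some integer $l\ge1$.

DEFINITION 2.1. Let $g(x)=\sup_{1\le l\le N}G_{c_l}(x)/l$ and $g_i=g(\mu_i)$. Put

$$A_i=\sum_{j\ne i}\rho_{ij}^2g_j,\qquad S=\sum_ig_iA_i,\qquad J=\sum_iE\{g_i\min(1,A_i)\}.$$

Since $1/N\le g\le1$, we have $J\ge\rho_*^2/N^2$, where $\rho_*=\max_{i\ne j}|\rho_{ij}|$. For a constant $\beta>0$, define the events

$$\mathcal B=\{\max_j|\mu_j|\le c^2\},\qquad \mathcal E=\{\max_j|\mu_j|>(1-\beta)c\},\qquad \mathcal H=\Big\{\sum_jg_j\le e^{7c}\Big\}.$$

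The complement of $\mathcal B$ has negligible probability. On $\mathcal H$ we have $S\preceq\min(1,S)$. Our approximations break down on $\mathcal E$, and the next lemma shows that this event accounts for only a small part of $J$.

LEMMA 2.2. *We have $E\min(1,S)\le2J$. There are absolute constants $\beta>0$ and $0<\delta\le\beta^2$ such that*

$$E\{\min(1,S);\mathcal E\cap\mathcal H\}\preceq e^{-\delta c^2}J.$$

These values of $\beta$ and $\delta$ are fixed in the rest of the paper.

**3. Large ranks and a convex maximal inequality.** For large $l$, the count $n_l$ is well controlled by $\lambda_l$. We would like to treat $\lambda_l/l$ as a convex function of $\mu$, but $G_t$ is bounded and so is not convex. Throughout this section $t_0\le t\le c-2$, where $u(t_0)=2/3$. We also put $T=c-3$.

3.1. *A convex majorant and a family of weights.* For $y\ge0$, let

$$k_t(y)=G_t'(y)=2\pi^{-1/2}e^{-t^2-y^2}\sinh(2ty).$$

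This function is log-concave and at most $\pi^{-1/2}$. Its mode $y_t$ satisfies $y_t=t\coth(2ty_t)>t$. Put $\tilde k_t(y)=k_t(y\wedge y_t)$, and define

$$\widetilde G_t(x)=G_t(0)+\int_0^{|x|}\tilde k_t(y)\,dy,\qquad w_t(x)=\frac1{a_t}\int_0^{|x|\wedge T}\tilde k_t(y)\,dy,$$

where $a_t$ is chosen so that $Ew_t(\mu_1)=1$. The function $\widetilde G_t$ is an even, convex, twice continuously differentiable majorant of $G_t$. Let

$$M_t=\frac1{Nu(t)}\sum_j\widetilde G_t(\mu_j),\qquad W_t=\frac1N\sum_jw_t(\mu_j).$$

Then $M_{c_l}\ge\lambda_l/l$. The mean of $M_t$ exceeds $\alpha$, while that of $W_t$ equals $\alpha$. Part (iii) below shows that removing the constant $G_t(0)$ pays for the passage to a convex majorant. This step is the source of the numbers $1/2$ and $2/3$ in Theorem 1.1.

LEMMA 3.1. (i) *$E\widetilde G_t(\mu_1)\le u(t)+G_t(0)/\pi$, and $|\partial_t\log M_t|\le Cc$.*

(ii) *$u(t)/C\le u(t)-u(\sqrt2\,t)-u(\sqrt2\,T)\le a_t\le u(t)-(1-1/\pi)G_t(0)$.*

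(iii) *If $M_t\ge v\ge0.98$, then*

$$W_t\ge v-\frac{C}{Nu(t)}\sum_j(|\mu_j|-T)_+.$$

The weights move outward as $t$ increases. We need a quantitative form of this fact.

LEMMA 3.2. *Let $f:\mathbb R\to[0,1]$ be even and log-concave, and put $\bar f(t)=E\{w_t(\mu_1)f(\mu_1)\}$. Then*

$$-\bar f'(t)\ge\frac{\bar f(t)\{f(0)-\bar f(t)\}}{Cc}\ge0.$$

3.2. *The maximal inequality.* Put

$$\eta=e^{-c/4},\qquad z=1-3\eta,\qquad Z_t=\max_{t_0\le y\le t}M_y,\qquad K_t=\{Z_t\le z\}.$$

Each $K_t$ is a symmetric convex set of values of $\mu$. Leaving it essentially requires correlated tests.

LEMMA 3.3. *The probability of $K_{c-2}^c\cap\{S\le c^{-30}\}$ is negligible.*

THEOREM 3.4. *There is an integer $L$ with $c-3\le c_L\le c-2$ for which the following holds. Put*

$$K=K_{c_L},\qquad Q=E(W_{c_L};K^c),\qquad P_0=P(K^c\cap\mathcal E\cap\mathcal H).$$

*Then*

$$(3.1)\qquad E(1-\lambda_L/L;K)\ge1-\alpha+c^{-10}Q-3P_0-\mathrm{ng}$$

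*and*

$$(3.2)\qquad E(\lambda_1;K^c)\preceq Q+P_0.$$

We fix this $L$, and note that $e^c\le L\le e^{4c}$.

**4. Small ranks and a Poisson comparison.** We first smooth the indicator of $K$. Let $Z^\circ$ be the $\ell_p$ norm, with $p=\lceil2\eta^{-1}\log N\rceil$, of the numbers $M_{c_l}$ over the integers $L\le l\le2N/3$. Define

$$\chi(\mu)=\exp\{-\eta^{-6}(Z^\circ-1+2\eta)_+^3\}.$$

This function is even and log-concave. Since $N^{1/p}\le1+\eta$, it equals one in a neighborhood of $K$.

Let $D=\max\{l\le L:n_l\ge l\}$, with $D=0$ if there is no such positive integer. Let $D_i$ be the value of $D$ after $p_i$ is replaced by zero. The next lemma is a form of the leave-one-out summation used by Sarkar (1998) and Benjamini and Yekutieli (2001).

LEMMA 4.1. *For any positive integer $L\le N$,*

$$\mathbb 1_{(D>0)}\le\frac{n_L}L-\sum_{i=1}^m\sum_{k=2}^L\mathbb 1_{(D_i<k)}\left\{\frac{\mathbb 1_{(p_i\le k/N)}}k-\frac{\mathbb 1_{(p_i\le(k-1)/N)}}{k-1}\right\},$$

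*with equality if $L=m$.*

Put $\psi_{ik}=P(D_i<k\mid\mu)$. For a function $F$ of $\mu$, define

$$\mathcal T_{ik}(F)=\frac1N\big\{E(F\mid|X_i|>c_k)-E(F\mid|X_i|>c_{k-1})\big\}.$$

Since the tests are independent given $\mu$, Lemma 4.1 gives

$$(4.1)\qquad E\{\chi\mathbb 1_{(D=0)}\}\ge E\{\chi(1-\lambda_L/L)\}+\sum_{i,k}\mathcal T_{ik}(\chi\psi_{ik}).$$

By Anderson's theorem, $\mathcal T_{ik}(F)\ge0$ when $F$ is even and log-concave. We therefore look for a log-concave substitute for $\psi_{ik}$.

Let $\widehat\Phi(v)=\Phi(v)$ for $v\le0$ and $\widehat\Phi(v)=1/2+v\phi(0)$ for $v>0$. For $t\ge0$, put

$$\widehat G_t(x)=\widehat\Phi(\sqrt2(x-t))+\widehat\Phi(\sqrt2(-x-t)).$$

This convex majorant of $G_t$ decreases in $t$ and agrees with $G_t$ on $[-t,t]$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent Poisson process of unit rate, and define

$$\Psi_{ik}(\mu)=P\Big\{\Gamma_{l-1}>\sum_{j\ne i}\widehat G_{c_l}(\mu_j)\text{ for }k\le l\le L\ \Big|\ \mu\Big\}.$$

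This is the analogue of $\psi_{ik}$ for Poisson counts. By Prékopa's theorem it is log-concave as a function of the sums on the right, and it is nonincreasing in each of them. Hence it is an even log-concave function of $\mu$.

THEOREM 4.2. *Let $S^\circ=\sum_{i\ne j}\rho_{ij}^2G_c(\mu_i)G_c(\mu_j)$ and $U=\sum_{i,k}\mathcal T_{ik}(\chi\Psi_{ik})$. Then $U\ge0$, and*

$$(4.2)\qquad\sum_{i,k}|\mathcal T_{ik}\{\chi(\psi_{ik}-\Psi_{ik})\}|\preceq e^{-\delta c^2}J,$$

$$(4.3)\qquad E(S^\circ;K\setminus\mathcal E)\preceq U,$$

$$(4.4)\qquad J\preceq E(\lambda_1;K^c)+E(S^\circ;K).$$

Theorems 3.4 and 4.2 yield Theorem 1.1 unless $J$ is so small that the negligible terms matter. That case is covered by an expansion about independence.

LEMMA 4.3. *If $\rho_*\le N^{-9}$, then $s(R,\alpha)\le\alpha-\rho_*^2/(CN^2)$.*

## APPENDIX

We use four classical results.

- *Anderson* (1955). If $Y$ is centered normal and $F\ge0$ is even and quasi-concave, then $EF(Y+bx)$ is nonincreasing in $|x|$ for every vector $b$.
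- *Prékopa* (1973). If $F(x,y)$ is log-concave and $Y$ has a log-concave law, then $EF(x,Y)$ is log-concave in $x$.
- *Brascamp and Lieb* (1976). Under a density proportional to $e^{-V}$ with $\nabla^2V$ positive definite, $\operatorname{Var}h\le E\{\nabla h^T(\nabla^2V)^{-1}\nabla h\}$.
- *Le Cam* (1960). Let $Y_j$ be independent, each equal to zero or to a coordinate vector. The total variation distance from $\sum Y_j$ to a vector of independent Poisson variables with the same means is at most $\sum P(Y_j\ne0)^2$.

**A.1. Proofs in Section 2.** Let $\mathcal D$ consist of $N$ and the powers of two in $[1,N]$. The monotonicity of $G_t$ in $t$ and the usual normal tail bounds give

$$(\mathrm A.1)\qquad g\le2\sum_{l\in\mathcal D}\frac{G_{c_l}}l,\qquad |(\log g)'(x)|\le C\{1+(c-|x|)_+\},\qquad g(x)\ge\frac{e^{-2(c-|x|)_+^2}}C.$$

By the first bound, $\mathcal H$ occurs if, for some $L'\le e^{6c}$, the inequality $\lambda_l\le l$ holds at $l=L'$ and at every larger $l\in\mathcal D$. This inequality is automatic for $l\ge2N/3$. In particular, $K\subset\{Z^\circ\le1\}\subset\mathcal H$.

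The proof of Lemma 2.2 rests on a shift argument.

LEMMA A.1. *Let $\mu$ be any normal vector whose variances $v_l$ are at most one and whose means are at most $(1-\gamma)c$ in absolute value, where $3\beta\le\gamma\le1$. For $v_l>0$, put $d^l=\beta c\operatorname{Cov}(\mu,\mu_l)/\sqrt{v_l}$. Then, for every $F\ge0$,*

$$\sum_l\sum_\pm E\{F(\mu\mp d^l);\ \pm\mu_l>(1-\beta)c,\ \mathcal H\}\le e^{Cc+18\beta^2c^2-\beta\gamma c^2/2}\,EF(\mu).$$

PROOF. Indices with $v_l=0$ contribute nothing. Take the upper sign. On the event in question, the standardized value of $\mu_l$ is at least $(\gamma-\beta)c$. The density at $\mu$, on the affine support of the law, is therefore at most

$$e^{-\beta(\gamma-\beta)c^2+\beta^2c^2/2}\le e^{-\beta\gamma c^2/2}$$

times the density at $\mu-d^l$.

It remains to count the indices $l$ that lead to the same point $\mu'=\mu-d^l$. All coordinates of $d^l$ are at most $\beta c$ in absolute value, so each such index satisfies $|\mu'_l|>(1-2\beta)c$. At any one of the preimages, all these coordinates exceed $(1-3\beta)c$ in absolute value. That preimage lies in $\mathcal H$, so (A.1) bounds their number by $Ce^{7c+18\beta^2c^2}$. $\square$

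PROOF OF LEMMA 2.2. Let $I=\{i:A_i>1\}$. By symmetry of the summands of $S$,

$$S\le2\sum_{i\notin I}g_iA_i+\Big(\sum_{i\in I}g_i\Big)^2.$$

Hence $\min(1,S)\le2\sum_ig_i\min(1,A_i)$, which is the first claim.

Let $3\beta\le\gamma<1$, both to be chosen. Call $i\ne l$ *sensitive to $l$* if $|\rho_{il}|>\gamma$ and $|\mu_i|\le(1-\gamma)c$. Let $S^{(l)}$ be the part of $S$ in which neither index is sensitive to $l$, and let $\mathcal E_l=\{|\mu_l|>(1-\beta)c\}$. On $\mathcal H$,

$$(\mathrm A.2)\qquad\min(1,S)\mathbb 1_{\mathcal E}\le\sum_l\mathbb 1_{\mathcal E_l}\min(1,S^{(l)})+2e^{7c}\sum_ig_i\sum_{l:\ i\text{ sensitive to }l}\mathbb 1_{\mathcal E_l}.$$

For the first sum, use the shifts $d^l$ of the unconditional law. If $i$ is not sensitive to $l$ and $\mathcal E_l$ occurs, then either $|d^l_i|\le2\beta\gamma c$ or $|\mu_i|>(1-\gamma)c$. In both cases (A.1) shows that the shift changes $\log g_i$ by at most $C\beta\gamma c^2+Cc$. Apply Lemma A.1 with $F=\min(1,S)$ and with $1$ in place of $\gamma$. The expectation of the first sum over $\mathcal H$ is

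$$\preceq\exp\{(C\beta\gamma+18\beta^2-\beta/2)c^2\}J.$$

For the second sum, condition on a value of $\mu_i$ with $|\mu_i|\le(1-\gamma)c$. By (2.1), $|\rho_{il}|\le1/2$, so the conditional means $2\rho_{il}\mu_i$ meet the hypothesis of Lemma A.1. After the shift, the $l$th coordinate still exceeds $(1-2\beta)c$ in absolute value. Thus $A_i\ge\gamma^2e^{-8\beta^2c^2}/C$ at the shifted point. Apply Lemma A.1 with $F=\min(1,A_i)$, multiply by $g_i$, integrate and sum over $i$. The expectation of the second sum over $\mathcal H$ is

$$\preceq\gamma^{-2}\exp\{(26\beta^2-\beta\gamma/2)c^2\}J.$$

Choose $\gamma$ small, and then $\beta$ small in comparison with $\gamma$. Both exponents become negative. $\square$

**A.2. Proofs in Section 3.**

PROOF OF LEMMA 3.1. We have $0\le\widetilde G_t(x)-G_t(x)\le\pi^{-1/2}(|x|-t)_+$ and $G_t(0)=u(\sqrt2\,t)$. The variable $\sqrt2|\mu_1|$ is half-normal. Its mean excess over any nonnegative threshold is at most its mean $\sqrt{2/\pi}$, because its hazard rate increases. Therefore

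$$E(\widetilde G_t-G_t)(\mu_1)\le(2\pi)^{-1/2}\sqrt{2/\pi}\;u(\sqrt2\,t)=G_t(0)/\pi.$$

Since $k_t'(y_t)=0$, differentiation gives

$$(\mathrm A.3)\qquad\partial_t\log\tilde k_t(y)=-2t+2(y\wedge y_t)\coth\{2t(y\wedge y_t)\}.$$

This is at most $Cc$ in absolute value, as are the logarithmic derivatives of $G_t(0)$ and $u(t)$. Part (i) follows.

Part (ii) follows from (i) and the bounds

$$G_t(x)-G_t(0)-\mathbb 1_{(|x|>T)}\le a_tw_t(x)\le\widetilde G_t(x)-G_t(0).$$

For its first inequality, note that $u(\sqrt2\,t)/u(t)$ is bounded away from one on $[t_0,\infty)$ and that $u(\sqrt2\,T)=o\{u(c)\}$.

For (iii), observe that

$$u(t)M_t\le a_tW_t+\alpha G_t(0)+N^{-1}\sum_j(|\mu_j|-T)_+.$$

Since $\alpha\le2/3<0.98(1-1/\pi)$, part (ii) gives $vu(t)-\alpha G_t(0)\ge va_t$. Now divide by $a_t$. $\square$

PROOF OF LEMMA 3.2. Let $\nu_t$ be the law of $|\mu_1|$ weighted by $w_t$, and let $\sigma_t(x)=\partial_t\log w_t(x)$. Up to an additive constant, $\sigma_t(x)$ is the average of (A.3) over $[0,x\wedge T]$ with weight $\tilde k_t$. Hence $\sigma_t$ is nondecreasing on $(0,\infty)$. It has mean zero under $\nu_t$, so $|\sigma_t|\le Cc$.

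There are points $0<x'<x''\le c$, depending on $t$, such that each of

$$x''-x',\qquad\nu_t[0,x'),\qquad\nu_t(x'',\infty),\qquad\sigma_t(x'')-\sigma_t(x')$$

is at least $1/C$. For $t$ in a bounded range, take $x'=t/2$ and $x''=t$, and use continuity.

For large $t$, take $x'=t/2$ and $x''=t/2+1$. The bounds in the preceding proof show that $\nu_t$ approaches, in total variation, the law of $|\mu_1|$ given $|X_1|>t$. After centering at $t/2$, this law tends to $N(0,1/4)$. Also, $(\log k_t)'\ge t-2$ on $[0,x'']$ and $0\le2y\coth(2ty)-2y\le1/t$. Hence $\sigma_t(x'')-\sigma_t(x')\to2$.

Let $\xi$ and $\xi'$ be independent with law $\nu_t$. Then

$$d:=-\bar f'(t)=\tfrac12E[\{\sigma_t(\xi)-\sigma_t(\xi')\}\{f(\xi')-f(\xi)\}].$$

The integrand is nonnegative. Keeping only the event $\{\xi'<x',\ \xi>x''\}$, we obtain

$$E\{f(\xi)-f(x')\}_++\{f(x')-f(x'')\}+E\{f(x'')-f(\xi)\}_+\le Cd.$$

Thus $f(x')$ and $f(x'')$ are both within $Cd$ of $\bar f(t)$. If $f(x'')>0$, log-concavity gives

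$$f(0)-f(x')\le\log\frac{f(0)}{f(x')}\le\frac{x'}{x''-x'}\log\frac{f(x')}{f(x'')}\le\frac{Ccd}{f(x'')}.$$

In every case $f(x'')\{f(0)-f(x')\}\le Ccd$, and the lemma follows. $\square$

PROOF OF LEMMA 3.3. Cover $[t_0,c-2]$ by a grid of mesh $c^{-2}$. By Lemma 3.1(i), on $K_{c-2}^c$ we have $M_t\ge0.98$ at some grid point. It suffices to treat one such point, on the event $\mathcal B$.

Let $h_j=\widetilde G_t(\mu_j)/\{Nu(t)\}$. On $\mathcal B$ we have $h_j\le e^{-c}$ and $h_j\le Cc^2g_j$. Put $n=\lceil c^3\rceil$. Call an ordered $n$-tuple of indices *separated* if its entries are distinct and their correlations are at most $c^{-9}$ in absolute value.

Suppose $\sum h_j\ge0.98$ and $S\le c^{-30}$. Draw $n$ indices independently, with probabilities proportional to $h_j$. The chance that they are not separated is at most $Cn^2(e^{-c}+c^{22}S)\le1/2$. Consequently,

$$\sum_{\text{separated}}h_{j_1}\cdots h_{j_n}\ge0.98^n/2.$$

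For a separated tuple, the covariance matrix of $(\mu_{j_1},\ldots,\mu_{j_n})$ is within $2c^{-6}$ of $I/2$ in operator norm. Its density on $[-c^2,c^2]^n$ is therefore at most $1.01^n$ times the product of the marginal densities. Also, $\sum_jEh_j\le\alpha(1+1/\pi)<0.88$. The expectation of the displayed sum over $\mathcal B$ is thus at most $0.9^n$. Markov's inequality completes the proof. $\square$

PROOF OF THEOREM 3.4. Put

$$f_{it}(x)=P(K_t\mid\mu_i=x),\qquad q_{it}=E\{w_t(\mu_i);K_t^c\},\qquad r_t=P(K_t^c),\qquad Q_t=\frac1N\sum_iq_{it}.$$

The function $f_{it}$ is even and log-concave, so $f_{it}(0)\ge1-r_t$. Lemma 3.2 shows that $q_{it}$ is nondecreasing in $t$ and that

$$(\mathrm A.4)\qquad d_{it}:=E\{\partial_tw_t(\mu_i);K_t^c\}\ge\frac{(1-q_{it})(q_{it}-r_t)_+}{Cc}.$$

Let $\tau=\inf\{t:M_t>z\}$. Integrating $\partial_yW_y$ from $\tau$ to $t$ gives

$$(\mathrm A.5)\qquad F_t:=Q_t-E(W_\tau;K_t^c)=\frac1N\sum_i\int_{t_0}^td_{iy}\,dy\ge0.$$

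The same argument applies with $0.98$ in place of $z$. Combined with Lemma 3.1(iii), it yields

$$(\mathrm A.6)\qquad r_t\le P(Z_t>0.98)\le\alpha/0.98+P(\max_j|\mu_j|>T)\le0.7.$$

*Step 1: $q_{it}$ cannot increase abruptly.* Let $t'>t$ be close to $t$. Then $Z_{t'}\le e^{Cc(t'-t)}Z_t$. We may choose $\theta\le Cc(t'-t)$ so that $Z_t\le(1-\theta)z+0.98\theta$ implies $Z_{t'}\le z$. The function $(x,v)\mapsto P(Z_t\le v\mid\mu_i=x)$ is log-concave. By (A.6), its value at $(0,0.98)$ is at least $0.3$. Hence

$$f_{it'}((1-\theta)x)\ge0.3^\theta f_{it}(x).$$

Let $\xi\sim\nu_t$. Since $w_t$ is nondecreasing on $[0,\infty)$, the density of $(1-\theta)\xi$ at $x$ is at least $e^{-C\theta x^2}$ times that of $\xi$. As $E\xi^2\le Cc^2$, the two laws differ by at most $Cc^2\theta$ in total variation. The laws $\nu_t$ and $\nu_{t'}$ differ by at most $Cc(t'-t)$, because $|\sigma_t|\le Cc$. It follows that

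$$(\mathrm A.7)\qquad0\le q_{it'}-q_{it}\le Cc^3(t'-t).$$

*Step 2: a lower bound for $F_t$.* We have $P(K_{t_0})\ge0.3$, and $w_{t_0}$ is bounded below outside any fixed neighborhood of zero. Thus $1-q_{it_0}\ge2\kappa$ for an absolute constant $\kappa\in(0,0.05]$.

If $1-q_{it}\ge\kappa$, then (A.4) gives $q_{iy}-r_y\le Cc\,d_{iy}$ for all $y\le t$. Otherwise, (A.7) shows that $1-q_{iy}\in[\kappa,2\kappa]$ on a subinterval of $[t_0,t]$ of length at least $1/(Cc^3)$. On that subinterval $q_{iy}-r_y\ge0.2$, so $d_{iy}\ge1/(Cc)$. In both cases

$$\int_{t_0}^t(q_{iy}-r_y)\,dy\le Cc^5\int_{t_0}^td_{iy}\,dy.$$

Summing over $i$ gives

$$(\mathrm A.8)\qquad\int_{t_0}^t(Q_y-\alpha r_y)\,dy\le Cc^5F_t.$$

*Step 3: the choice of $L$.* There is a $t\in[c-3,c-2-c^{-4}]$ with $Q_{t+c^{-4}}\le3Q_t+e^{-c^3}$. Otherwise, iteration would give $Q_{c-2}>1$. Consecutive values of $c_l$ in this range differ by less than $e^{-c}$. We may therefore choose an integer $L$ with $t+c^{-4}/2\le c_L\le t+c^{-4}$.

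Put $\Delta=E\{(z-W_\tau)_+;K^c\}$. For $y\le c_L$, (A.5) gives $zr_y\le Q_y+\Delta$, and so $\alpha r_y\le0.7(Q_y+\Delta)$. By (A.8), the monotonicity of $Q_y$ and the choice of $L$,

$$(\mathrm A.9)\qquad Q\le Cc^9(F_{c_L}+\Delta)+\mathrm{ng}.$$

*Step 4: a bound for $\Delta$.* We have $w_{c_L}(x)\ge1/\{Cu(c_L)\}$ for $|x|>T$. On $\mathcal B\cap\{\tau\le c_L-1\}$, Lemma 3.1(iii) therefore gives

$$(z-W_\tau)_+\le Cc^2\frac{u(c_L)}{u(\tau)}W_{c_L}\le e^{-c/2}W_{c_L}.$$

On $K^c\cap\{\tau>c_L-1\}$, we have $Z_\tau=z$ and $Nu(\tau)\le e^{6c}$, so $\mathcal H$ occurs. There $(z-W_\tau)_+$ vanishes unless some $|\mu_j|>T$, which implies $\mathcal E$. Since $(z-W_\tau)_+\le1$,

$$(\mathrm A.10)\qquad\Delta\le e^{-c/2}Q+P_0+\mathrm{ng}.$$

*Step 5: conclusion.* Since $T\le c_L<y_{c_L}$,

$$a_{c_L}w_{c_L}(x)=G_{c_L}(|x|\wedge T)-G_{c_L}(0).$$

Lemma 3.1(ii) now gives $\lambda_L/L\ge(1-\eta)W_{c_L}$. Write $r=P(K^c)$, so that $r\le2(Q+\Delta)$. Using $E\lambda_L/L=\alpha$ and (A.5), we get

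$$E(1-\lambda_L/L;K)-(1-\alpha)\ge(1-\eta)Q-r\ge F_{c_L}-\Delta-3\eta r-\eta Q.$$

Substituting (A.9) and (A.10) proves (3.1). Finally, $G_{c_L}(T)\ge1/C$ implies $\lambda_1\le\lambda_L\le CL(W_{c_L}+1)$. Taking expectations over $K^c$ proves (3.2). $\square$

**A.3. Proofs in Section 4.**

PROOF OF LEMMA 4.1. If $0<D<L$, then $n_D=D$. If $D=L$, then $n_D\ge D$, with equality when $L=m$. On $\{p_i\le k/N\}$, the events $\{D=k\}$ and $\{D_i=k\}$ coincide. Thus

$$\mathbb 1_{(D>0)}\le\sum_i\sum_{k=1}^L\frac{\mathbb 1_{(p_i\le k/N)}}k\{\mathbb 1_{(D_i<k+1)}-\mathbb 1_{(D_i<k)}\}.$$

Sum by parts, using $1\le D_i\le L$. $\square$

PROOF OF THEOREM 4.2. Fix $i$, and write $\mu=Y+bX_i$, where $Y$ is centered normal and independent of $X_i$. Here $b_i=1/2$ and $b_j=\rho_{ij}$ for $j\ne i$. Let $F$ be even and twice continuously differentiable with bounded derivatives, and put $f(x)=EF(Y+bx)$. Then $f$ is even, and

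$$(\mathrm A.11)\qquad\mathcal T_{ik}(F)=-\int_0^\infty f'(y)\left\{\min\Big(\frac1N,\frac{u(y)}{k-1}\Big)-\min\Big(\frac1N,\frac{u(y)}k\Big)\right\}dy.$$

Anderson's theorem gives $U\ge0$.

*Proof of* (4.2). Write $\partial_b$ for differentiation in the direction $b$. In (A.11), use $|f'(y)|\le\int_0^y|f''|$ and the bound

$$\int_x^\infty\min\{1/N,u(y)\}\,dy\le Cc\,\phi(x)\min[1,1/\{Nu(x)\}].$$

We also have

$$E[\min\{1,1/(Np_i)\}\mid\mu]=\frac1N+\int_1^NG_{c_l}(\mu_i)\frac{dl}{l^2}\le(1+\log N)g_i.$$

Hence

$$(\mathrm A.12)\qquad|\mathcal T_{ik}(F)|\preceq E(g_i|\partial_b^2F|).$$

We apply this to $F=\chi(\psi_{ik}-\Psi_{ik})$.

The first two derivatives of $\widetilde G_t$ are at most $Cc^2\widetilde G_t$ in absolute value. So $|\partial_bZ^\circ|\le Cc^2Z^\circ$ and $|\partial_b^2Z^\circ|\le Cpc^4Z^\circ$. It follows that $\chi$ and its first two derivatives along $b$ are $\preceq1$ everywhere, and are negligible on $\{Z^\circ>1-\eta\}$. The corresponding derivatives of $\psi_{ik}$ and $\Psi_{ik}$ are bounded by a power of $N$. We may therefore restrict attention to $\mathcal B\cap\{Z^\circ\le1-\eta\}$, which is contained in $\mathcal H$.

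For $j\ne i$, let $Y_j$ be the $l$th coordinate vector $e_l\in\mathbb R^L$ if $(l-1)/N<p_j\le l/N$, and let $Y_j=0$ if $p_j>L/N$. Let $\pi_{jl}(\mu_j)=P(Y_j=e_l\mid\mu)$. Put

$$H(v)=\mathbb 1\{1+v_1+\cdots+v_l<l\text{ for }k\le l\le L\},\qquad\nabla_lH(v)=H(v+e_l)-H(v).$$

In the next two displays, expectations are conditional on $\mu$, and sums over $j$ and $j'$ omit $i$. We have $\psi_{ik}=EH(\sum_jY_j)$. Multilinearity in the laws of the $Y_j$ gives

$$\partial_b\psi_{ik}=\sum_{j,l}b_j\pi_{jl}'\,E\nabla_lH\Big(\sum_{h\ne i,j}Y_h\Big)$$

and

$$\partial_b^2\psi_{ik}=\sum_{j,l}b_j^2\pi_{jl}''\,E\nabla_lH\Big(\sum_{h\ne i,j}Y_h\Big)+\sum_{j\ne j'}\sum_{l,l'}b_jb_{j'}\pi_{jl}'\pi_{j'l'}'\,E\nabla_l\nabla_{l'}H\Big(\sum_{h\ne i,j,j'}Y_h\Big).$$

The same formulas hold for $\Psi_{ik}$ with three changes. The $\pi_{jl}$ are formed from $\widehat G$, every sum of the $Y_h$ becomes the full Poisson vector, and the terms with $j=j'$ are included.

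In both sets of formulas, $\sum_l(|\pi'_{jl}|+|\pi''_{jl}|)\preceq g_j$. Moreover, on $\mathcal H$,

$$\Big(\sum_{j\ne i}|b_j|g_j\Big)^2\le A_i\sum_jg_j\preceq A_i\preceq1.$$

Outside $\mathcal E$, the two versions of $\pi_{jl}$ and their derivatives agree, and $\max_jG_{c_L}(\mu_j)\preceq e^{-\beta^2c^2}$. By Le Cam's inequality, corresponding expectations then differ by $\preceq e^{-\beta^2c^2}$. The terms with $j=j'$ total $\preceq e^{-\beta^2c^2}A_i$. With $\omega=e^{-\delta c^2}+\mathbb 1_{\mathcal E}$, we conclude that

$$|\psi_{ik}-\Psi_{ik}|+|\partial_b(\psi_{ik}-\Psi_{ik})|\preceq\omega,\qquad|\partial_b^2(\psi_{ik}-\Psi_{ik})|\preceq\omega A_i.$$

Thus $\sum_{i,k}g_i|\partial_b^2F|$ is $\preceq\omega S$ on $K$, where $\chi$ is locally constant, and is $\preceq\omega$ off $K$. By (A.12) and Lemma 3.3, the left side of (4.2) is $\preceq E\{\omega\min(1,S);\mathcal H\}$. Lemma 2.2 now gives (4.2).

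*Proof of* (4.3). Take $F=\chi\Psi_{ik}$, which is positive. Let $\Pi$ be the Poisson vector above, and put

$$V_{ik}=E\{H(\Pi)-H(\Pi+e_1)\mid\mu\}\le\Psi_{ik}.$$

This is the sum over $l$ of the negative partial derivatives of $\Psi_{ik}$ with respect to the cumulative means $\sum_{j\ne i}\widehat G_{c_l}(\mu_j)$. Outside $\mathcal E$ we have $\widehat G''_{c_l}(\mu_j)\ge G_{c_l}(\mu_j)\ge G_c(\mu_j)$ for $l\le L$. The chain rule and the log-concavity in the cumulative means show that, on $K\setminus\mathcal E$,

$$-\nabla^2\log F\ge\Lambda:=\frac{V_{ik}}{\Psi_{ik}}\operatorname{diag}\{G_c(\mu_j)\mathbb 1_{(j\ne i)}\}$$

in the semidefinite order. Here $\operatorname{tr}\Lambda\le\lambda_1\le L$. Elsewhere, $-\nabla^2\log F$ is positive semidefinite.

Let $\Sigma=\operatorname{Cov}(Y)$ and $V(x,\zeta)=|\zeta|^2/2-\log F(\Sigma^{1/2}\zeta+bx)$. Under the density in $\zeta$ proportional to $e^{-V}$, the Brascamp–Lieb inequality gives

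$$(-\log f)''(x)=EV_{xx}-\operatorname{Var}V_x\ge E(V_{xx}-V_{x\zeta}V_{\zeta\zeta}^{-1}V_{\zeta x}).$$

The last integrand is nonnegative. On $K\setminus\mathcal E$ it is at least

$$\min_v\{|v|^2+|\Lambda^{1/2}(b+\Sigma^{1/2}v)|^2\}\ge\frac{b^T\Lambda b}{1+\operatorname{tr}(\Lambda\Sigma)}\ge\frac{b^T\Lambda b}{1+L}.$$

With $A_i^\circ=\sum_{j\ne i}\rho_{ij}^2G_c(\mu_j)$, this proves

$$(\mathrm A.13)\qquad f(x)(-\log f)''(x)\ge\frac1{1+L}E(V_{ik}A_i^\circ\mathbb 1_{K\setminus\mathcal E}\mid X_i=x).$$

Since $F$ is even, $f(x)=\sqrt2e^{-x^2/2}E\{Fe^{-\mu_i^2}\cosh(2x\mu_i)\}$. Hence $f(y)\ge e^{-(y^2-x^2)/2}f(x)$ for $y\ge x\ge0$. Also, $-f'(y)=f(y)\int_0^y(-\log f)''$. For $y\ge c$, the factor in braces in (A.11) is at least $u(y)/L^2$. Changing the order of integration, we find

$$\mathcal T_{ik}(F)\ge\frac1{CL^2c^4}\int_c^{c^2}f(x)(-\log f)''(x)\phi(x)\,dx.$$

The range $x>c^2$ contributes a negligible amount to the integral of the right side of (A.13) against $\phi$. Therefore

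$$E\{G_c(\mu_i)A_i^\circ V_{ik};K\setminus\mathcal E\}\preceq\mathcal T_{ik}(\chi\Psi_{ik}).$$

It remains to show that $\sum_{k=2}^LV_{ik}\ge1/2$ on $K\setminus\mathcal E$. Compute $D_i$ from the counts $\Pi$. The sum is the expected increase in $D_i$ when $e_1$ is added to $\Pi$. This increase is at least one if $D_i<L$, that is, if $1+\Pi_1+\cdots+\Pi_L<L$. The total count has mean at most $(1-3\eta)L$, and $\eta^2L\ge e^{c/2}$. Chebyshev's inequality gives the claim, and (4.3) follows.

*Proof of* (4.4). Let $h$ be either $g$ or $G_c$. Replacing $G$ by $\widehat G$ in its definition produces an even convex function $\hat h\ge h$, with $\hat h\le Cc^2h$ on $[-c^2,c^2]$. The function

$$B_i=\min\Big\{1,\sum_{j\ne i}\rho_{ij}^2\hat h(\mu_j)\Big\}$$

is even and quasi-convex. By Anderson's theorem,

$$l^{-1}E\{G_{c_l}(\mu_i)B_i\}=N^{-1}E(B_i\mid|X_i|>c_l)$$

is largest at $l=1$. The first bound in (A.1) then gives $E(g_iB_i)\preceq E\{G_c(\mu_i)B_i\}$. Summing over $i$ and splitting according to $K$, we obtain

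$$(\mathrm A.14)\qquad\sum_iE\Big[g_i\min\Big\{1,\sum_{j\ne i}\rho_{ij}^2h(\mu_j)\Big\}\Big]\preceq E(\lambda_1;K^c)+E\Big\{\sum_{i\ne j}\rho_{ij}^2G_c(\mu_i)h(\mu_j);K\Big\}.$$

For $h=g$, the left side is $J$. Since $\lambda_1\le L$ on $K$, the last term for $h=g$ is at most $L$ times the left side for $h=G_c$. A second application of (A.14), with $h=G_c$, proves (4.4). $\square$

PROOF OF LEMMA 4.3. The normal density satisfies $\partial\phi_R/\partial\rho_{ij}=\partial_i\partial_j\phi_R$. Expand it to second order about $R=I$. Along the segment from $I$ to $R$ the eigenvalues are at least $1/2$, so the remainder has $L_1$ norm at most $Cm^6\rho_*^3$.

The events in Lemma 4.1 depend only on the $|X_j|$. The only nonconstant terms of the expansion that contribute are therefore $\frac12\rho_{jj'}^2(x_j^2-1)(x_{j'}^2-1)\phi_I(x)$, for $j<j'$. Use Lemma 4.1 with $L=m$. For each $i$, the pairs that do not contain $i$ cancel.

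Let $h(y)=2\phi(y)/u(y)$, so that $E(X_i^2-1\mid|X_i|>y)=yh(y)$. Write $E_I$ for expectation under independence. Then

$$\alpha-s(R,\alpha)=\frac1{2N}\sum_{i\ne j}\rho_{ij}^2\sum_{k=2}^m\{c_{k-1}h(c_{k-1})-c_kh(c_k)\}E_I(1-X_j^2;D_i<k)+O(m^6\rho_*^3).$$

Given the other coordinates, the event $\{D_i<k\}$ has the form $\{|X_j|<y\}$. It contributes $2y\phi(y)\ge0$ to the last expectation. As $h$ increases, every term in the sum is nonnegative.

Consider $k=2$. The factor in braces is at least $\int_{c_2}^{c_1}h=\log2$. If the conditional event is nonempty, then $y\in[t_0,c]$, so $2y\phi(y)\ge1/(CN)$. Finally, condition on the $m-1$ other $p$-values exceeding $1/N$, and apply the identity of Simes (1986) for independent tests. This gives

$$P_I(D_i<2)=\Big(1-\frac1N\Big)^{m-1}\Big(1-\frac{m-1}{N-1}\Big)\ge(1-\alpha)^2\ge\frac19.$$

The main term is thus at least $\rho_*^2/(CN^2)$, while the remainder is at most $C\rho_*^2/N^3$. $\square$

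**A.4. Proof of Theorem 1.1.** For $R=I$, equality is the identity of Simes (1986). By Lemma 4.3 we may assume that $\rho_*>N^{-9}$, so that $J\ge N^{-20}$.

On $\{Z^\circ\le1-\eta\}$, Chernoff's bound gives $P(n_l\ge l\mid\mu)\le e^{-\eta^2l/2}$ for $L<l\le m$. On the same event $\lambda_L\le L$. Off this event, $\chi$ is negligible. Therefore

$$1-s(R,\alpha)\ge E\{\chi\mathbb 1_{(D=0)}\}-\mathrm{ng},\qquad E\{\chi(1-\lambda_L/L)\}\ge E(1-\lambda_L/L;K)-\mathrm{ng}.$$

Lemmas 2.2 and 3.3 give $P_0\preceq e^{-\delta c^2}J$. Combining (3.1), (4.1) and (4.2), we obtain

$$\alpha-s(R,\alpha)\ge c^{-10}Q+U-e^{Cc-\delta c^2}J-\mathrm{ng}.$$

Since $S^\circ\le S$ and $K\subset\mathcal H$, Lemma 2.2 also gives $E(S^\circ;K\cap\mathcal E)\preceq e^{-\delta c^2}J$. By (3.2), (4.3) and (4.4),

$$J\preceq Q+U+e^{-\delta c^2}J.$$

For large $c$, the last term can be absorbed into the left side. Hence

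$$\alpha-s(R,\alpha)\ge e^{-Cc}J-\mathrm{ng}\ge e^{-Cc}N^{-20}-Ce^{-c^3/C}.$$

As $c^2\sim2\log N$, the right side is positive once $N$ exceeds an absolute constant. $\square$
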